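\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}

\title{\textbf{A short proof of the rigidity of codimension-1 isometric immersions in complete manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of a theorem of Ba\c{s}tu\u{g} \cite{B1}: a bounded sequence of codimension-1 Sobolev immersions of a compact manifold into a complete one, with vanishing stretching energy and bounded bending energy, has a subsequence converging strongly to an isometric immersion. The earlier proofs for general targets rely on the Friesecke--James--M\"uller estimate or, when the target is compact, on Young measures and a relaxed energy. Here it suffices to pass to the limit in one determinant, formed from the differentials and the limiting normal, and to expand a square. The shape operator of the limit is then identified pointwise, with no integrability assumption on the reference shape operator.
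\end{abstract}

\section{Introduction}

Liouville's theorem says that a map on a domain of $\mathbb{R}^d$ whose gradient is everywhere a rotation must be a rigid motion. Reshetnyak \cite{R} proved that this is stable: if $\dist(Du_k, \SO(d)) \to 0$ in $L^p$, then a subsequence of $(Du_k)$ tends to a constant rotation. Friesecke, James and M\"uller \cite{FJM} later made the stability quantitative. For compact Riemannian manifolds of equal dimension, the asymptotic statement is due to Kupferman, Maor and Shachar \cite{KMS}, and an estimate for self-maps to Conti, Dolzmann and M\"uller \cite{CDM}.

In codimension 1, a map can wrinkle without stretching, so compactness also requires control of the bending. Let $(M, g)$ and $(N, h)$ be oriented manifolds of dimensions $d$ and $d + 1$, and let $S$ be a smooth reference shape operator on $M$. For a Sobolev immersion $u \in \Imm_p(M; N)$ with unit normal $\nu_u$ and shape operator $S_u$, consider the energy
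\[
E(u) := \int_M \dist^p(du, \Ort) \, d\vol_g + \int_M |du \circ (S_u - S)|^p \, d\vol_g,
\]
where $\Ort$ stands for the linear isometries (see Section \ref{sec:preliminaries} for the definitions). Alpern, Kupferman and Maor showed that sequences with $E(u_k) \to 0$ subconverge to smooth isometric immersions, first for targets of constant curvature \cite{AKM} and then for arbitrary compact targets \cite{AKM2}. Ba\c{s}tu\u{g} found a second proof of the convergence for compact targets \cite{B2} and extended it to complete ones \cite{B1}. Quantitative versions are available for Euclidean targets \cite{AKM2} and for spheres \cite{LN}.

The aim of this paper is a simpler proof of the main theorem of \cite{B1}, which in summary reads as follows.

\begin{theorem*}
    Let $1 < p < \infty$. Let $M$ be compact, let $N$ be complete, and let both be connected. Suppose that $(u_k) \subset \Imm_p(M; N)$, that $E(u_k) \to 0$, and that
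    \[
    \limsup_{k \to \infty} \int_M d_h^p(u_k, q_0) \, d\vol_g < \infty
    \]
    for some $q_0 \in N$. Then a subsequence converges in $\dot{W}^{1, p}(M; N)$ to an isometric immersion $u \in \Imm_p(M; N)$ with $S_u = S$.
\end{theorem*}

The full statement, in which the bending energies only need to be bounded, is Theorem \ref{thm:asymptotic_rigidity}. It contains \cite[Theorem 4.1]{B1} and dispenses with the hypothesis $|S| \in L^{p'}$ made there.

The idea is easiest to see when $M$ is a Euclidean cube, $N = \mathbb{R}^{d + 1}$, and the gradients are uniformly bounded. Along a subsequence, $Du_k \rightharpoonup Du$, and the bending bound makes the normals converge almost everywhere to a unit vector field $\nu$. As the stretching vanishes,
\[
|Du_k|^2 \to d, \qquad \det(Du_k \,|\, \nu) \to 1 \qquad \text{a.e.}
\]
Since $\nu$ does not depend on $k$, the weak continuity of minors gives $\det(Du \,|\, \nu) = 1$. Hadamard's inequality then forces $|Du|^2 \ge d$, and so
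\[
\int |Du_k - Du|^2 \to \int \left(d - |Du|^2\right) \le 0.
\]
This computation is unaffected if the metrics depend on $x$ in a merely measurable way, and it can be carried out on any measurable set. For a general target we therefore work on the set where the \emph{limit} $u$ lies in a given chart, and we evaluate the target metric at $u(x)$. Unbounded gradients are removed by truncating the $\mathbb{R}^{d + 1}$-valued coordinate expressions of the $u_k$. The result is almost everywhere convergence of the differentials, from which all the assertions follow quickly.

The ingredients are classical. Combining the weak continuity of the determinant with the inequality between determinant and norm is a standard way to prove Reshetnyak's theorem; see \cite[Section 2]{M}, and \cite{JK} for the approach through Young measures. Lipschitz truncation goes back to \cite{Liu, AF}, and its use for gradients approaching a compact set to \cite{Z}. Cutting off charts is a device of Convent and Van Schaftingen \cite{CVS} that is also used in \cite{B1}.

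The closest earlier argument is that of \cite{AKM2}, which builds on \cite{KMS} and also uses Lipschitz truncation. There the manifold-valued maps themselves are truncated. This destroys the immersion property, so the energy is first relaxed to director fields and then analyzed with Young measures. Our truncated maps need not be immersions or take values in $N$, and they never enter an energy. The proofs in \cite{B1, B2} instead derive a local rigidity estimate from \cite{FJM} and apply it on a fine partition into cubes; for complete targets this also involves almost isometric charts and estimates for parallel transport. None of these steps is needed below, nor is Nash's embedding theorem. On the other hand, we do not obtain the quantitative estimates of \cite{B1, B2}, and, as in \cite{B1}, the smoothness of the limit is not addressed.

Section \ref{sec:preliminaries} recalls the setting and proves the compactness lemma that we need. Section \ref{sec:differentials} contains the argument sketched above. The main theorem is stated in Section \ref{sec:asymptotic} and proved in Section \ref{sec:proof}.

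\section{Preliminaries} \label{sec:preliminaries}

The definitions in this section are those of \cite{CVS, AKM, B1}.

\subsection{Notation}

Throughout, $1 < p < \infty$, and $(M, g)$ and $(N, h)$ are connected, oriented Riemannian manifolds of dimensions $d$ and $d + 1$. We assume that $M$ is compact and that $N$ is complete. A boundary of $M$ is allowed, since all local arguments take place in the interior. Integrals over subsets of $M$ are taken with respect to $\vol_g$, and subsequences are not relabeled.

Linear maps between inner product spaces carry the Frobenius inner product $(\cdot, \cdot)$ and norm $|\cdot|$. For a linear map $L : T_xM \to T_qN$, we write $\dist(L, \Ort)$ for its distance from the set $\Ort$ of linear isometries $T_xM \to T_qN$. If $s_1, \dots, s_d$ are the singular values of $L$, then
\begin{equation} \label{eq:singular_values}
    \dist^2(L, \Ort) = \sum_{i = 1}^d (s_i - 1)^2, \qquad |L| \le \sqrt{d} + \dist(L, \Ort).
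\end{equation}
Convergence of tangent vectors or linear maps with varying base points means convergence in the total space of the relevant bundle. Equivalently, the base points converge and so do the components in a chart. The derivative of an $\mathbb{R}^n$-valued map is denoted by $D$.

We use dominated convergence in the following form: if $0 \le a_k \le b_k$, $a_k \to 0$ a.e.\ and $b_k \to b$ in $L^p$, then $a_k \to 0$ in $L^p$. Indeed, $a_k \le \min\{a_k, b\} + |b_k - b|$.

\subsection{Riemannian structures on vector bundles}

Let $\pi : \mathcal{E} \to Y$ be a vector bundle with a fiber metric and a metric connection over a connected Riemannian manifold. The connector $K : T\mathcal{E} \to \mathcal{E}$ sends the velocity $\alpha'(0)$ of a curve in $\mathcal{E}$ to its covariant derivative $\frac{D\alpha}{dt}(0)$. The map
\begin{equation} \label{eq:splitting}
    (d\pi, K) : T_e\mathcal{E} \to T_{\pi(e)}Y \oplus \mathcal{E}_{\pi(e)}
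\end{equation}
is a linear isomorphism depending smoothly on $e$. The Sasaki metric $\sigma$ on $\mathcal{E}$ is defined by $|\xi|^2 := |d\pi(\xi)|^2 + |K(\xi)|^2$. Moving along a fiber, then along the zero section, and then along another fiber, we see that its distance function satisfies
\begin{equation} \label{eq:sasaki_bound}
    d_\sigma(e, e') \le |e| + d_Y(\pi(e), \pi(e')) + |e'|.
\end{equation}
The maps $\pi$ and $e \mapsto |e|$ are 1-Lipschitz. Hence, if $Y$ is complete, closed bounded subsets of $\mathcal{E}$ are compact, and $\mathcal{E}$ is complete as well.

We apply this to $TN \to N$ and to $T^*M \otimes TN \to M \times N$, with the connections induced by the Levi-Civita connections. From now on, $\pi$ and $K$ refer to $TN$.

\subsection{Weakly differentiable maps between manifolds}

Let $X$ be a complete, connected Riemannian manifold; it will be either $N$ or $TN$.

\begin{definition}[\cite{CVS}]
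    A measurable map $v : M \to X$ is colocally weakly differentiable if $f \circ v$ is weakly differentiable for every $f \in C_c^1(X)$.
\end{definition}

By \cite[Section 1]{CVS}, such a map has a derivative: there is a measurable field of linear maps $dv(x) : T_xM \to T_{v(x)}X$, unique up to null sets, such that
\begin{equation} \label{eq:chain_rule}
    d(f \circ v) = df \circ dv \quad \text{a.e., for every } f \in C_c^1(X).
\end{equation}

\subsubsection{Homogeneous Sobolev spaces}

The space $\dot{W}^{1, p}(M; X)$ consists of the colocally weakly differentiable maps with $|dv| \in L^p(M)$. Convergence $u_k \to u$ in $\dot{W}^{1, p}(M; N)$ means that $d_\sigma(du_k, du) \to 0$ in $L^p(M)$.

The next lemma is a form of the Rellich--Kondrachov theorem. It is essentially known, and we include a proof, along the lines of \cite[Section 3]{CVS} and \cite[Section 2]{B1}, to keep the paper self-contained.

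\begin{lemma} \label{lm:compactness}
    Let $(v_k) \subset \dot{W}^{1, p}(M; X)$ and $y_0 \in X$, and suppose that $d_X(v_k, y_0)$ and $|dv_k|$ are bounded in $L^p(M)$. Then there are $v \in \dot{W}^{1, p}(M; X)$ and a subsequence such that $d_X(v_k, v) \to 0$ a.e.\ and in $L^p(M)$. If $dv_k$ converges a.e.\ along a further subsequence, then its limit is $dv$.
\end{lemma}

\begin{proof}
    For $y \in X$ and $R > 0$, the function $\min\{d_X(\cdot, y), R\} - R$ is 1-Lipschitz and has compact support. By mollification, it is a uniform limit of functions $f_j \in C_c^1(X)$ with $|df_j| \le 2$. Applying \eqref{eq:chain_rule} to $f_j$ and letting $j \to \infty$ and then $R \to \infty$, we find that $(d_X(v_k, y))_k$ is bounded in $W^{1, p}(M)$.

    Let $(y_i)_{i \ge 0}$ be dense in $X$. By the scalar Rellich--Kondrachov theorem and a diagonal argument, we may assume that $d_X(v_k, y_i)$ converges a.e.\ and in $L^p$ for each $i$. For a.e.\ $x$, the sequence $(v_k(x))$ is then bounded, and any two of its cluster points have the same distance from every $y_i$. It therefore converges to a point $v(x)$. Since $d_X(v_k, v) \le d_X(v_k, y_0) + d_X(v, y_0)$, dominated convergence gives $d_X(v_k, v) \to 0$ in $L^p$.

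    For $f \in C_c^1(X)$, the functions $f \circ v_k$ are bounded in $W^{1, p}(M)$ and tend to $f \circ v$ a.e. Hence $v$ is colocally weakly differentiable and
    \begin{equation} \label{eq:weak_convergence}
        df \circ dv_k \rightharpoonup df \circ dv \quad \text{in } L^p.
    \end{equation}
    We may assume that $|dv_k| \rightharpoonup \omega$ in $L^p$. Since $|df_{v_k}| \to |df_v|$ boundedly a.e., every measurable $B \subset M$ satisfies
    \[
    \int_B |df \circ dv| \le \liminf_{k \to \infty} \int_B |df_{v_k}| \, |dv_k| = \int_B |df_v| \, \omega.
    \]
    Thus $|df \circ dv| \le |df_v| \, \omega$ a.e. Let $f$ range over a countable family whose differentials are dense in every cotangent space of $X$, such as the rational linear combinations of countably many cut-off coordinate functions. It follows that the operator norm of $dv$ is at most $\omega$ a.e., so $v \in \dot{W}^{1, p}(M; X)$.

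    Finally, if $dv_k \to L$ a.e., then $df \circ dv_k \to df \circ L$ a.e. Weak and pointwise limits agree, so $df \circ L = df \circ dv$ a.e.\ by \eqref{eq:weak_convergence}. As $f$ is arbitrary, $L = dv$ a.e.
\end{proof}

\subsubsection{Sobolev immersions}

Suppose that $u \in \dot{W}^{1, p}(M; N)$ and $\rank du = d$ a.e. The normal $\nu_u(x) \in T_{u(x)}N$ is the unit vector orthogonal to the range of $du(x)$ for which $(du(x)e_1, \dots, du(x)e_d, \nu_u(x))$ is a positive basis whenever $(e_1, \dots, e_d)$ is. We write $u \in \Imm_p(M; N)$ if, in addition, $\nu_u \in \dot{W}^{1, p}(M; TN)$. In that case
\begin{equation} \label{eq:normal_derivative}
    d\pi \circ d\nu_u = du, \qquad |d\nu_u|^2 = |du|^2 + |K \circ d\nu_u|^2 \qquad \text{a.e.}
\end{equation}
For the first identity, apply \eqref{eq:chain_rule} to $\nu_u$ and the functions $e \mapsto f(\pi(e)) \chi(|e|^2)$, where $f \in C_c^1(N)$ and $\chi$ is a cut-off equal to $1$ near $1$. The second is then the definition of $\sigma$.

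Because $|\nu_u| = 1$, the range of $K \circ d\nu_u$ is orthogonal to $\nu_u$. The shape operator $S_u$ can therefore be defined by $du \circ S_u = K \circ d\nu_u$. Given a measurable field $S$ of linear maps $S(x) : T_xM \to T_xM$, the stretching, bending and modified bending energies are
\[
E_s(u) := \int_M \dist^p(du, \Ort), \qquad E_b(u) := \int_M |K \circ d\nu_u|^p, \qquad E_b^S(u) := \int_M |K \circ d\nu_u - du \circ S|^p.
\]
The energy of the introduction is $E = E_s + E_b^S$.

\section{Convergence of the differentials} \label{sec:differentials}

In this section we show that, when the stretching energies vanish, pointwise convergence of the normals implies pointwise convergence of the differentials along a subsequence. We use two textbook facts about maps on a bounded open cube $Q \subset \mathbb{R}^d$.

First, let $\mathcal{M}$ be the Hardy--Littlewood maximal operator, with functions extended by zero outside $Q$. If $z \in W^{1, 1}(Q; \mathbb{R}^n)$, then
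\begin{equation} \label{eq:maximal}
    |z(x) - z(y)| \le C |x - y| \big(\mathcal{M}|Dz|(x) + \mathcal{M}|Dz|(y)\big)
\end{equation}
for all Lebesgue points $x, y \in Q$. This follows by summing Poincar\'e's inequality over subcubes shrinking dyadically to $x$ and to $y$; compare \cite{BH}.

Second, minors are weakly continuous: if $w_k \to w$ uniformly on $Q$ and the Lipschitz constants are bounded, then each minor of $Dw_k$, of any order, converges weakly-$*$ in $L^\infty(Q)$ to the corresponding minor of $Dw$ \cite[Theorem 8.20]{D}.

\begin{lemma} \label{lm:truncation}
    Let $z_k, z \in W^{1, 1}(Q; \mathbb{R}^n)$ with $z_k \to z$ a.e. Suppose that $|Dz_k| \le \Lambda + \eta_k$, where $\Lambda$ is a constant and $0 \le \eta_k \to 0$ in $L^1(Q)$. Then, along a subsequence, there are maps $w_k : Q \to \mathbb{R}^n$ with bounded Lipschitz constants such that
    \begin{enumerate}
        \item for a.e.\ $x \in Q$, we have $Dw_k(x) = Dz_k(x)$ for all large $k$;
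        \item the minors of $Dw_k$, including its entries, converge weakly-$*$ in $L^\infty(Q)$ to those of $Dz$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $G_k$ be the set of Lebesgue points of $z_k$ at which $\mathcal{M}\eta_k \le 1$. By \eqref{eq:maximal}, $z_k$ is $2C(\Lambda + 1)$-Lipschitz on $G_k$. Extend each component from $G_k$ to $Q$ with the same Lipschitz constant, and call the result $w_k$. Then $Dw_k = Dz_k$ a.e.\ in $G_k$.

    The weak-type inequality for $\mathcal{M}$ gives $|Q \setminus G_k| \le C\|\eta_k\|_{L^1}$, so we may assume that $\sum_k |Q \setminus G_k| < \infty$. Almost every $x$ then lies in $G_k$ for all large $k$. This proves the first claim and shows that $w_k \to z$ a.e. By equicontinuity, $(w_k)$ converges uniformly to a Lipschitz representative of $z$, and the second claim follows from the weak continuity of minors.
\end{proof}

\begin{proposition} \label{pr:differentials}
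    Let $u_k, u \in \dot{W}^{1, p}(M; N)$, with $\rank du_k = d$ a.e.\ and $E_s(u_k) \to 0$. Suppose that $u_k \to u$ and $\nu_{u_k} \to \nu$ a.e., for some $\nu : M \to TN$. Then $du_k \to du$ a.e.\ along a subsequence. Moreover, $du \in \Ort$ and $\nu = \nu_u$ a.e.
\end{proposition}

\begin{proof}
    For a linear map $L : T_xM \to T_qN$ and a unit vector $n \in T_qN$, put
    \[
    J(L, n) := \vol_h(Le_1, \dots, Le_d, n),
    \]
    where $(e_1, \dots, e_d)$ is a positive orthonormal basis of $T_xM$. Hadamard's inequality and the inequality of arithmetic and geometric means give
    \begin{equation} \label{eq:hadamard}
        J(L, n) \le |Le_1| \cdots |Le_d| \le \left(|L|^2 / d\right)^{d/2}.
    \end{equation}
    Set $\varepsilon_k := \dist(du_k, \Ort)$. Then $\varepsilon_k \to 0$ in $L^p$, and we may assume that $\varepsilon_k \to 0$ a.e. Since $J(du_k, \nu_{u_k})$ is the product of the singular values of $du_k$, \eqref{eq:singular_values} yields
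    \begin{equation} \label{eq:pointwise_limits}
        |du_k|^2 \to d, \qquad J(du_k, \nu_{u_k}) \to 1 \qquad \text{a.e.}
    \end{equation}
    Note also that $\nu(x)$ is a unit vector in $T_{u(x)}N$ for a.e.\ $x$.

    \underline{Step 1:} We localize. Let $Q$ be an open coordinate cube compactly contained in a positive chart of $M$. Let $V$ be an open set compactly contained in the domain of a positive chart $\varphi$ of $N$. On $Q$ and $V$, the metrics are comparable to the Euclidean ones. Multiplying $\varphi$ by a cut-off, we obtain $F \in C_c^\infty(N; \mathbb{R}^{d + 1})$ with $F = \varphi$ on $V$. Set
    \[
    \Omega := Q \cap u^{-1}(V), \qquad z_k := F \circ u_k, \qquad z := F \circ u.
    \]
    Then $z_k \to z$ a.e.\ and $|Dz_k| \le C(\sqrt{d} + \varepsilon_k)$ on $Q$, so Lemma \ref{lm:truncation} provides maps $w_k$. For a.e.\ $x \in \Omega$, the matrix of $du(x)$ in our coordinates is $Dz(x)$. Let
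    \[
    A_k(x) : T_xM \to T_{u(x)}N
    \]
    be the linear map with matrix $Dw_k(x)$. The fields $A_k$ are uniformly bounded on $\Omega$.

    For a.e.\ $x \in \Omega$ and all large $k$, we have $u_k(x) \in V$ and $Dw_k(x) = Dz_k(x)$. Thus $A_k(x)$ and $du_k(x)$ have the same matrix, and they differ only in their base points $u(x)$ and $u_k(x)$. These matrices are bounded, $u_k(x) \to u(x)$, and $\nu_{u_k}(x) \to \nu(x)$. By the continuity of $h$, \eqref{eq:pointwise_limits} becomes
    \begin{equation} \label{eq:frozen_limits}
        |A_k|^2 \to d, \qquad J(A_k, \nu) \to 1 \qquad \text{boundedly a.e.\ in } \Omega.
    \end{equation}

    \underline{Step 2:} We pass to the limit. In coordinates,
    \[
    J(A_k, \nu) = \sqrt{\frac{\det h(u)}{\det g}} \, \det\big(Dw_k \,\big|\, D\varphi(u)\nu\big).
    \]
    Expanding along the last column, we see that this is a linear combination of the $d \times d$ minors of $Dw_k$, with coefficients that belong to $L^\infty(\Omega)$ and do not depend on $k$. By Lemma \ref{lm:truncation}, it converges weakly-$*$ in $L^\infty(\Omega)$ to $J(du, \nu)$. Comparing with \eqref{eq:frozen_limits} and using \eqref{eq:hadamard}, we get
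    \begin{equation} \label{eq:jacobian_one}
        J(du, \nu) = 1 \quad \text{and hence} \quad |du|^2 \ge d \qquad \text{a.e.\ in } \Omega.
    \end{equation}
    The entries of $Dw_k$ also converge weakly-$*$, so $\int_\Omega (A_k, du) \to \int_\Omega |du|^2$. Therefore
    \[
    \int_\Omega |A_k - du|^2 = \int_\Omega \Big(|A_k|^2 - 2(A_k, du) + |du|^2\Big) \longrightarrow \int_\Omega \left(d - |du|^2\right) \le 0.
    \]
    Along a subsequence, it follows that $Dw_k \to Dz$ a.e.\ in $\Omega$. By Step 1, this says that $du_k \to du$ a.e.\ in $\Omega$.

    \underline{Step 3:} Countably many sets $\Omega$ cover almost all of $M$, so a diagonal subsequence satisfies $du_k \to du$ a.e.\ in $M$. Since $\varepsilon_k \to 0$ a.e., $du$ is a.e.\ a linear isometry. Consequently $(\nu, \nu_u) = J(du, \nu) = 1$ by \eqref{eq:jacobian_one}, and the unit vectors $\nu$ and $\nu_u$ coincide a.e.
\end{proof}

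\section{Asymptotic rigidity} \label{sec:asymptotic}

We can now state the result in full.

\begin{theorem} \label{thm:asymptotic_rigidity}
    Let $1 < p < \infty$, and let $(M, g)$ and $(N, h)$ be connected, oriented Riemannian manifolds of dimensions $d$ and $d + 1$, with $M$ compact and $N$ complete. Let $q_0 \in N$, and suppose that $(u_k) \subset \Imm_p(M; N)$ satisfies
    \begin{equation} \label{eq:hypotheses}
        \lim_{k \to \infty} E_s(u_k) = 0, \qquad \limsup_{k \to \infty} E_b(u_k) < \infty, \qquad \limsup_{k \to \infty} \int_M d_h^p(u_k, q_0) < \infty.
    \end{equation}
    Then there are $u \in \Imm_p(M; N)$ and a subsequence such that
    \[
    u_k \to u \text{ in } \dot{W}^{1, p}(M; N), \qquad du \in \Ort \text{ a.e.\ in } M.
    \]
    If, in addition, $E_b^S(u_k) \to 0$ for a measurable field $S$ of endomorphisms of $TM$, then $S_u = S$ a.e.\ in $M$.
\end{theorem}

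The theorem in the introduction is a special case. Indeed, a smooth $S$ is bounded, and \eqref{eq:singular_values} gives
\[
E_b(u_k)^{1/p} \le E_b^S(u_k)^{1/p} + \|S\|_{L^\infty} \left(\sqrt{d} \, \vol_g(M)^{1/p} + E_s(u_k)^{1/p}\right).
\]
Hence $E(u_k) \to 0$ implies the first two conditions in \eqref{eq:hypotheses}.

\section{Proof of Theorem \ref{thm:asymptotic_rigidity}} \label{sec:proof}

Write $\nu_k := \nu_{u_k}$ and $\varepsilon_k := \dist(du_k, \Ort)$. Step 1 produces the limit, Step 2 proves strong convergence, and Step 3 identifies the shape operator.

\underline{Step 1:} Let $0_{q_0}$ be the zero vector of $T_{q_0}N$. By \eqref{eq:singular_values}, \eqref{eq:normal_derivative} and \eqref{eq:sasaki_bound},
\[
|du_k| \le \sqrt{d} + \varepsilon_k, \qquad |d\nu_k| \le |du_k| + |K \circ d\nu_k|, \qquad d_\sigma(\nu_k, 0_{q_0}) \le 1 + d_h(u_k, q_0).
\]
After discarding finitely many terms, \eqref{eq:hypotheses} therefore allows us to apply Lemma \ref{lm:compactness} to $(u_k)$ with $X = N$ and to $(\nu_k)$ with $X = TN$. We obtain $u \in \dot{W}^{1, p}(M; N)$, $\nu \in \dot{W}^{1, p}(M; TN)$ and a subsequence such that
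\[
d_h(u_k, u) \to 0 \quad \text{and} \quad d_\sigma(\nu_k, \nu) \to 0 \qquad \text{a.e.\ and in } L^p(M).
\]

\underline{Step 2:} By Proposition \ref{pr:differentials}, $du \in \Ort$ and $\nu_u = \nu$ a.e. In particular, $u \in \Imm_p(M; N)$. The proposition also gives $d_\sigma(du_k, du) \to 0$ a.e.\ along a subsequence. By \eqref{eq:sasaki_bound},
\[
d_\sigma(du_k, du) \le |du_k| + d_h(u_k, u) + |du| \le 2\sqrt{d} + \varepsilon_k + d_h(u_k, u),
\]
and the right-hand side converges in $L^p(M)$. Dominated convergence shows that $u_k \to u$ in $\dot{W}^{1, p}(M; N)$.

\underline{Step 3:} Suppose that $E_b^S(u_k) \to 0$. Along a further subsequence, $|K \circ d\nu_k - du_k \circ S| \to 0$ a.e. Thus, at almost every point of $M$,
\[
\nu_k \to \nu, \qquad d\pi \circ d\nu_k = du_k \to du, \qquad K \circ d\nu_k \to du \circ S.
\]
Since the isomorphism \eqref{eq:splitting} depends smoothly on the base point, $d\nu_k$ converges a.e. By the last assertion of Lemma \ref{lm:compactness}, its limit is $d\nu$. The continuity of $K$ now gives
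\[
du \circ S_u = K \circ d\nu = \lim_{k \to \infty} K \circ d\nu_k = du \circ S \quad \text{a.e.}
\]
As $du$ is injective a.e., we conclude that $S_u = S$ a.e. \qed

\end{document}
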